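\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\emptyt}{\mathbf{0}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\fib}[2]{\mathsf{fib}_{#1}(#2)}
\newcommand{\defeq}{:\equiv}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}

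\title{\textbf{Localizing Types without Compactness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Many reflective subuniverses in homotopy type theory \cite{hottbook} are presented by a family of maps $F:\prod_{i:I}P_i\to Q_i$. A type $Y$ is $F$-local if each $F_i$ induces an equivalence $Y^{Q_i}\to Y^{P_i}$, and one asks for a universal map from a given type to an $F$-local one. Rijke, Shulman and Spitters \cite{RSS} obtain such maps from a higher inductive type with recursive constructors. Pushouts are a much weaker assumption, but they already yield the truncations and the separated types \cite{Rijke,CORS}. The final theorem of Rijke's thesis \cite[\S7.2]{Rijke} is that they also yield the $F$-localization, provided that all $P_i$ and $Q_i$ are \emph{compact}, in the sense that mapping out of them commutes with sequential colimits. Finite cell complexes are compact, but $\N$ is not. The thesis leaves open whether arbitrary families can be treated in this setting \cite[\S5.7]{Rijke}, and its introduction anticipates a version for larger cardinals. The obstacle is that the classical proof iterates along an uncountable ordinal, and it is not known how to form the required coherent diagrams in type theory.

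In this paper we remove the compactness hypothesis, and we show that this cannot be done for free. We use the type theory of \cite{Rijke}, in which the universes are univalent and closed under pushouts. No other higher inductive types occur, and any further principle is named where it is used. There are three main results.
\begin{enumerate}
\item We introduce \emph{regular} subuniverses, which take the place of the $\kappa$-small types for an uncountable regular cardinal $\kappa$. Assume W-types or propositional resizing, and let $F$ be a family of maps between types in a regular subuniverse. Theorem~\ref{thm:main} states that the $F$-local $n$-types are reflective for every finite $n$, and that all $F$-local types are reflective if dependent choice and Whitehead's principle hold. Any smaller universe that satisfies the collection axiom is regular.
\item Under the axiom of choice and Whitehead's principle, the $F$-local types are reflective for \emph{every} small family $F$ (Theorem~\ref{thm:all}).
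\item Without further principles this is not provable, even for nullification at a decreasing sequence of propositions (Theorem~\ref{thm:independence}). So the question left open in \cite{Rijke} has a negative answer.
\end{enumerate}
The first two results are conditional, so they do not formally contain the compact case, which needs no axioms. The third shows that no unconditional theorem covers all families. It does not show that each of our hypotheses is needed separately, and we leave that open.

The closest earlier results without compactness concern either sets or special families. Swan \cite{Swan18} and Fiore, Pitts and Steenkamp \cite{FPS} construct recursive quotients of sets from W-types and the weak choice principle WISC. Quirin and Tabareau \cite{QT} sheafify $n$-types for a Lawvere--Tierney topology; see also \cite{Maruyama}. Christensen \cite{Christensen} localizes $n$-types at large families of $(n-1)$-connected maps, but starts from the recursive construction of \cite{RSS}.

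\subsection*{Overview per section}

In Section~\ref{sec:eventual} we study maps of diagrams that become connected further along the diagram. The definition is a form of the local lifting property for simplicial presheaves \cite{DI}. Using W\"arn's zigzag construction \cite{Warn}, we show that these maps are stable under pushouts. This is our substitute for filtered colimits.

In Section~\ref{sec:regular} we define regular subuniverses, after Aczel's regular sets \cite{Aczel} and the collection axiom of Joyal and Moerdijk \cite{JM}. We prove that a map from a type in such a subuniverse to an arbitrary pushout involves only a bounded part of the span.

In Section~\ref{sec:localization} we construct the localization. The iteration still has length $\omega$, but it is applied to a saturation of $F$. The idea that a countable iteration suffices for a large enough family comes from the work of Neeman \cite{Neeman} and Krause \cite{Krause} on triangulated categories.

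In Section~\ref{sec:existence} we construct regular subuniverses and draw the consequences.

In Section~\ref{sec:model} we give the countermodel. Lumsdaine and Shulman \cite[\S9]{LS} showed that a certain higher inductive type cannot be built from pushouts, using a model of ZF, where univalence fails. Our model is univalent. It relies on a long climb through a Kripke frame, in the spirit of de Jongh \cite{deJongh}.

\section{Eventually connected maps}\label{sec:eventual}

The goal of this section is Proposition~\ref{prp:cobase}. It mentions only diagrams over graphs, which need no infinite tower of coherences.

\subsection{Notation and preliminary results}

We fix a universe $\UU$, call its types small, and do not distinguish small from essentially small types. We put $\sphere{-1}\defeq\emptyt$. A map $\sphere{k}\to A$ is \define{null} if it extends along $\sphere{k}\to\unit$. A pushout of a map is called a cobase change. A diagram \define{over} $Y$ includes the homotopies that make it commute over $Y$.

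We use the following results of \cite{Rijke}. Pushouts satisfy descent (\S2.2). The image of a small type in $\UU$ is small (\S4.2). The type of localizations of a given type is a proposition (\S5.1), and the $n$-truncations exist (\S5.2). Sequential colimits commute with $\Sigma$, identity types, pullbacks and truncations (\S6.4, and \cite{SDR}). Spheres are compact (\S7.1).

The principles that occur as hypotheses are the following.
\begin{itemize}
\item $\UU$ has \define{inductive definitions} if it is closed under W-types, or if propositional resizing holds.
\item \define{Dependent choice}: let $S:\UU$ and $R:S\to S\to\UU$ satisfy $\prod_{s}\|\sum_{t}R(s,t)\|$. Then every $s_0:S$ merely extends to a sequence $(s_l)$ with a term of $\prod_l R(s_l,s_{l+1})$.
\item \define{Whitehead's principle}: a map in $\UU$ that is $k$-connected for all $k$ is an equivalence.
\item A type $K$ is \define{projective} if every $K$-indexed product of merely inhabited types is merely inhabited. The \define{axiom of choice} says that, in every universe, all sets are projective and every type merely admits a surjection from a set.
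\end{itemize}
All of them hold in the simplicial model; for the last one see \cite[\S5.2]{Christensen}.

A diagram $D$ over a graph $J$ consists of a type $D_j$ for each vertex and a map $D_j\to D_{j'}$ for each edge. Spans and sequences are examples. Maps of diagrams carry a naturality homotopy for each edge. The type of such maps is a pullback of products of function types, so pointwise pullbacks, pushouts, sums and sequential colimits of diagrams have the expected universal properties.

\subsection{Eventual lifting}

\begin{defn}
Let $\varphi:D\to E$ be a map of diagrams over $J$. A finite path of edges from $j$ to $j'$ induces a commuting square from $\varphi_j$ to $\varphi_{j'}$. A commuting square from a map $i$ to $\varphi_j$ \define{eventually lifts} if there merely exists a path for which the pasted square, from $i$ to $\varphi_{j'}$, has a diagonal filler. We call $\varphi$ \define{eventually $k$-connected} if every square from $\sphere{m}\to\unit$ to any $\varphi_j$ eventually lifts, for $-1\le m\le k$.
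\end{defn}

Equivalently, every sphere of dimension at most $k$ in a fiber of $\varphi_j$ merely becomes null further along the graph.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The eventually $k$-connected maps include the equivalences, and they are closed under base change and composition.
\item If $\varphi$ and $\psi\varphi$ are eventually $k$-connected, then so is $\psi$.
\item If each map in $D^0\to D^1\to\cdots$ is eventually $k$-connected, then so is $D^0\to D^\infty$.
\item For $k\ge0$, a map $\varphi:D\to E$ is eventually $k$-connected if and only if it is eventually $(-1)$-connected and its diagonal $D\to D\times_ED$ is eventually $(k-1)$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
Fillers can be transported along paths. So (i) has the usual proof for lifting properties, where for a composite we concatenate two paths.

For (ii), consider a square from $\sphere{m}\to\unit$ to $\psi_j$. If $m\ge0$, then $\emptyt\to\sphere{m}$ is the composite of $\sphere{-1}\to\unit$ and a cobase change of $\sphere{m-1}\to\unit$. Hence the top map of the square eventually lifts through $\varphi$, and this is trivial if $m=-1$. We obtain a square to $\psi\varphi$. It eventually has a filler, which we compose with $\varphi$.

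For (iii), a square from $\sphere{m}\to\unit$ to $D^0_j\to D^\infty_j$ is a sphere in $D^0_j$ with a null-homotopy in $D^\infty_j$. Since spheres are compact and sequential colimits commute with pullbacks, the null-homotopy merely comes from some $D^l_j$. Now apply (i) to $D^0\to D^l$.

For (iv), squares from $A\to B$ to the diagonal of $\varphi_j$ correspond to squares from the codiagonal $B\sqcup^AB\to B$ to $\varphi_j$. This correspondence is natural in $\varphi_j$ and respects fillers. The codiagonal of $\sphere{m}\to\unit$ is $\sphere{m+1}\to\unit$.
\end{proof}

\begin{lem}\label{lem:arrow}
Consider a class of maps that contains the equivalences and is stable under cobase change. Suppose that for $w$ in the class, $w'$ is in the class if and only if $w'w$ is. Then the class is closed under codiagonals, and a map of spans with its three components in the class induces a map in the class on pushouts.
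\end{lem}

\begin{proof}
The codiagonal of $A\to B$ is a retraction of the cobase change $B\to B\sqcup^AB$, so it is in the class. For a map of spans $D\to E$, the induced map is the composite
\[
D_1\sqcup^{D_0}D_2\to E_1\sqcup^{D_0}D_2\to E_1\sqcup^{D_0}E_2\to E_1\sqcup^{E_0}E_2
\]
of cobase changes of $D_1\to E_1$, of $D_2\to E_2$, and of the codiagonal of $D_0\to E_0$.
\end{proof}

\subsection{Stability under pushouts}

Let $T\to Z$ be a map of spans, where $Z=(Z_1\leftarrow Z_0\to Z_2)$. It is \define{cartesian on side $i$} if $T_0\to Z_0\times_{Z_i}T_i$ is an equivalence. We make it cartesian on side $1$ by factoring it through the span
\[
T'_1\defeq T_1,\qquad T'_0\defeq Z_0\times_{Z_1}T_1,\qquad T'_2\defeq T_2\sqcup^{T_0}T'_0,
\]
and symmetrically on side $2$. The \define{zigzag} $T=T^0\to T^1\to\cdots$ over $Z$ is obtained by alternating these operations, starting on side $1$. We write $T^\infty$ for its colimit.

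\begin{prp}[W\"arn {\cite[\S3]{Warn}}]\label{prp:zigzag}
The maps $\colim T\to\colim T^\infty$ and $T^\infty_i\to Z_i\times_{\colim Z}\colim T^\infty$ are equivalences.
\end{prp}

Indeed, no step changes the pushout, and $T^\infty$ is cartesian on both sides, so that descent applies.

\begin{prp}\label{prp:cobase}
Eventually $k$-connected maps are stable under cobase change. Hence a map of spans of diagrams with eventually $k$-connected components induces an eventually $k$-connected map on pushouts.
\end{prp}

\begin{proof}
The second claim follows from the first by Lemmas~\ref{lem:basic} and~\ref{lem:arrow}. We prove the first by induction on $k\ge-1$. Let $\varphi:A\to B$ be eventually $k$-connected, and let $\psi:C\to D$ be its cobase change along $A\to C$. Each point of $D_j$ merely comes from $B_j$ or from $C_j$, so $\psi$ is eventually $(-1)$-connected. For $k\ge0$ it remains to show that the diagonal of $\psi$ is eventually $(k-1)$-connected.

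Form the zigzag, in diagrams over $J$, of
\[
T=(A\leftarrow A\to C)\longrightarrow Z=(B\leftarrow A\to C).
\]
At each vertex this is a zigzag of types, and $\colim T\simeq C$. So Proposition~\ref{prp:zigzag} identifies $T^0_2\to T^\infty_2$ with the diagonal of $\psi$. By Lemma~\ref{lem:basic}(iii) it suffices to show that all components of $T^l\to T^{l+1}$ are eventually $(k-1)$-connected, which we do by induction on $l$. One outer component is an identity and the other is a cobase change of the middle one. By the induction hypothesis on $k$, only the middle component needs attention.

For $l=0$ it is the diagonal of $\varphi$. For $l\ge1$, let $i$ be the side that is made cartesian in passing to $T^{l+1}$. Then $T^{l-1}$ is cartesian on side $i$ as well; for $l=1$ this holds by the choice of $T$. Therefore the composite
\[
T^{l-1}_0\to T^l_0\to T^{l+1}_0
\]
is a base change of $T^{l-1}_i\to T^l_i$. Both the composite and its first factor are thus eventually $(k-1)$-connected, and Lemma~\ref{lem:basic}(ii) applies.
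\end{proof}

\section{Regular subuniverses}\label{sec:regular}

A map from a compact type into a sequential colimit factors through a finite stage. In this section we prove a weaker property for the types in a regular subuniverse: a map into a colimit factors through the colimit of a smaller diagram, up to a highly connected cover.

\begin{defn}\label{defn:regular}
A subuniverse $\KK$ of $\UU$ is \define{regular} if the following hold.
\begin{enumerate}
\item The type of all $\KK$-types is small.
\item $\KK$ contains $\emptyt$, $\unit$ and $\N$, and is closed under $\Sigma$, identity types and pushouts.
\item (\define{Collection}.) Let $A$ be a $\KK$-type and $E:A\to\UU$ a family of merely inhabited types. Then there merely exist a $\KK$-type $N$, a surjection $e:N\to A$, and a term of $\prod_{x:N}E(e(x))$.
\end{enumerate}
\end{defn}

By (ii), $\KK$ contains the spheres and is closed under pullbacks and sequential colimits. It is also closed under $A\mapsto(\sphere{k}\to A)$, because $(\sphere{k+1}\to A)\simeq\sum_{x,y:A}(\sphere{k}\to x=y)$.

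In this section and the next we fix a regular $\KK$, and we let $n$ be an integer $\ge-1$ or $\infty$. \emph{If $n=\infty$, we assume dependent choice and Whitehead's principle.} In that case the $n$-connected maps are the equivalences, every type counts as an $n$-type, and $\|X\|_n\defeq X$.

\begin{lem}\label{lem:cells}
Let $p:P\to Q$ be $(k-1)$-connected, where $k\ge-1$, and consider a surjection
\[
N\to\sum_{q:Q}\big(\sphere{k}\to\fib{p}{q}\big).
\]
Then the induced map $P\sqcup^{N\times\sphere{k}}N\to Q$ is $k$-connected.
\end{lem}

\begin{proof}
By descent, its fiber at $q$ is $T'=T\sqcup^{N_q\times\sphere{k}}N_q$, where $T=\fib{p}{q}$ and $N_q\to(\sphere{k}\to T)$ is surjective. If $k=-1$, then $N_q$ is merely inhabited, and we are done. Otherwise $T\to T'$ is $(k-1)$-connected, being a cobase change of the projection $N_q\times\sphere{k}\to N_q$. So $T'$ is $(k-1)$-connected and $\pi_k(T)\to\pi_k(T')$ is surjective, at every base point. Every $k$-sphere in $T$ is merely null in $T'$, so $\pi_k(T')$ is trivial.
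\end{proof}

\begin{defn}
Let $Z$ be a span or a sequence of small types. Let $\cA$ be a class of diagrams of $\KK$-types of the same shape, closed under pushouts and under sums indexed by $\KK$-types. Membership in $\cA$ may be any small structure.
\begin{enumerate}
\item An \define{approximation} is a map $B\to Z$ with $B$ in $\cA$. A \define{refinement} of it is a factorization $B\to B'\to Z$ through an approximation.
\item $Z$ is \define{$\cA$-approximable} if, for every approximation $B$ and every $k\ge-1$, each $k$-sphere in a fiber of $\colim B\to\colim Z$ merely becomes null in the corresponding fiber for some refinement.
\end{enumerate}
\end{defn}

\begin{prp}\label{prp:lift}
Let $Z$ be $\cA$-approximable and let $\colim Z\to Y$ be $n$-connected. Consider an approximation $B$, $\KK$-types $P$ and $Q$ over $Y$, and maps $Q\leftarrow P\to\colim B$ over $Y$. Then there merely exist a refinement $B'$, a $\KK$-type $P'$ and a commuting diagram
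\[
\begin{tikzcd}
& P \arrow[dl] \arrow[d] \arrow[r] & \colim B \arrow[d] \\
Q & P' \arrow[l,"p"] \arrow[r] & \colim B'
\end{tikzcd}
\]
over $Y$, in which $p$ is $n$-connected.
\end{prp}

\begin{proof}
First note that for any approximation $B'$ and any $k\le n$, a $k$-sphere in a fiber of $\colim B'\to Y$ merely becomes null after refinement. Indeed, its image in the $n$-connected fiber of $\colim Z\to Y$ is merely null. So the sphere can be moved into a single fiber of $\colim B'\to\colim Z$.

Start with $P'=P$ and $B'=B$, so that $p$ is $(-2)$-connected. Given a diagram in which $p$ is $(k-1)$-connected, with $k\le n$, we show that it merely maps to one in which $p$ is $k$-connected. Each element of the $\KK$-type
\[
S\defeq\sum_{q:Q}\big(\sphere{k}\to\fib{p}{q}\big)
\]
determines a sphere in a fiber of $\colim B'\to Y$. By collection there merely is a surjection $N\to S$ from a $\KK$-type, together with, for each $x:N$, a refinement $B^x$ of $B'$ and a null-homotopy there of the sphere determined by $x$. Put
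\[
B''\defeq B'\sqcup^{N\times B'}\sum_{x:N}B^x,\qquad P''\defeq P'\sqcup^{N\times\sphere{k}}N.
\]
Then $B''$ is a refinement of $B'$, and each $B^x$ maps to it under $B'$ and over $Z$. The chosen null-homotopies therefore extend $P'\to\colim B''$ to a map $P''\to\colim B''$ over $Y$. The map $P''\to Q$ is $k$-connected by Lemma~\ref{lem:cells}.

For finite $n$ we are done after $n+2$ steps. For $n=\infty$, dependent choice provides an infinite sequence of steps, and we take sequential colimits. These stay within $\KK$ and $\cA$, since they are built from sums and pushouts. The resulting map to $Q$ is $k$-connected for every $k$, because sequential colimits commute with fibers and truncations.
\end{proof}

\begin{prp}\label{prp:span}
Every span $Z$ of small types is approximable by the class of all spans of $\KK$-types.
\end{prp}

\begin{proof}
Let $J$ be the graph whose vertices are the approximations $V\to Z$ and whose edges are the refinements. The diagrams $D_i(V)\defeq V_i$ over $J$ form a span, which maps to the span of constant diagrams at the $Z_i$.

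Each of the three components is eventually $k$-connected for all $k$. To see this, take a sphere in $V_i$ with a null-homotopy in $Z_i$, and cone it off in $V_i$. If $i=0$, also cone off its images in $V_1$ and $V_2$. The result is a refinement in which the given square has a filler.

By Proposition~\ref{prp:cobase}, the map on pushouts is eventually $k$-connected for all $k$. Its value at $V$ is $\colim V\to\colim Z$, and a path in $J$ composes to a single refinement.
\end{proof}

\section{Localizing at maps in a regular subuniverse}\label{sec:localization}

In this section $\UU$ has inductive definitions, $I$ is any small type, and $F:\prod_{i:I}P_i\to Q_i$ is a family of maps between $\KK$-types. We enlarge $F$ to a family $\WW$ and attach $\WW$-cells to a type countably many times. A map from a $\KK$-type into the colimit need not factor through a finite stage. We will show that it is approximated by a sequence of maps in $\WW$, and that this is enough to extend it.

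\subsection{The saturation}

\begin{lem}\label{lem:W}
There is a family $\WW$ of small types, indexed by the maps between $\KK$-types, with the following properties. We say that $w$ is in $\WW$ if it is equipped with a term of $\WW(w)$.
\begin{enumerate}
\item Each $F_i$, and each $n$-connected map between $\KK$-types, is in $\WW$.
\item If $w$ is in $\WW$, then $w'$ is in $\WW$ if and only if $w'w$ is.
\item $\WW$ is stable under cobase change along maps between $\KK$-types.
\item If $N$ is a $\KK$-type and each $A_x\to B_x$ is in $\WW$, then so is $\sum_{x:N}A_x\to\sum_{x:N}B_x$.
\item Every $F$-local $n$-type in $\UU$ is local for every map in $\WW$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps for which a given $F$-local $n$-type is local satisfy (i)--(iv). With resizing, let $\WW(w)$ be the proposition that all $F$-local $n$-types in $\UU$ are $w$-local. With W-types, regard (i)--(iv) as rules. By Definition~\ref{defn:regular}(i) their instances form a small type, and each instance has a small type of premises. Let $\WW(w)$ be the type of well-formed derivation trees with conclusion $w$, where well-formedness is defined by recursion on trees. Then (v) follows by induction.
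\end{proof}

By Lemma~\ref{lem:arrow}, $\WW$ is closed under codiagonals and under pushouts of maps. With (iv), it is therefore closed under sequential colimits of maps. A \define{$\WW$-sequence} is a sequence of $\KK$-types whose transition maps are in $\WW$. These sequences are closed under pushouts and under sums indexed by $\KK$-types.

\begin{defn}
For $X:\UU$ we define a sequence $G$ with $G_0\defeq X$. Let $C_m$ be the small type of pairs $c=(w_c,u_c)$, with $w_c:A_c\to B_c$ in $\WW$ and $u_c:A_c\to G_m$. We form the pushout
\[
\begin{tikzcd}
\sum_{c:C_m}A_c \arrow[r] \arrow[d] & \sum_{c:C_m}B_c \arrow[d] \\
G_m \arrow[r,swap,"g_m"] & G_{m+1}.
\end{tikzcd}
\]
\end{defn}

By construction we have:
\begin{equation}\label{eq:extend}
\text{for $w:A\to B$ in $\WW$ and $u:A\to G_m$, the map $g_mu$ has a chosen extension along $w$.}
\end{equation}

\subsection{Approximating the sequence}

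The next lemma is a type theoretic form of a familiar property of cell complexes; compare \cite{MRV}.

\begin{lem}\label{lem:square}
Every commuting square from a map $S\to T$ of $\KK$-types to $g_m$ merely factors through a map in $\WW$.
\end{lem}

\begin{proof}
Let $Z$ be the span defining $G_{m+1}$. The map $S\to G_m$ gives an approximation $(S\leftarrow\emptyt\to\emptyt)$ of $Z$, with pushout $S$. By Propositions~\ref{prp:span} and~\ref{prp:lift}, there merely are a refinement $V$ and a commuting diagram
\[
\begin{tikzcd}
& S \arrow[dl] \arrow[d] \arrow[r] & V_1 \arrow[d] \\
T & T' \arrow[l] \arrow[r] & \colim V
\end{tikzcd}
\]
over $G_{m+1}$, where $T'\to T$ is an $n$-connected map of $\KK$-types.

Let $c:V_2\to C_m$ be the first component of $V_2\to Z_2$, and put
\[
A'\defeq\sum_{x:V_2}A_{c(x)},\qquad B'\defeq\sum_{x:V_2}B_{c(x)}.
\]
The map $A'\to B'$ is in $\WW$, and it is the base change of $Z_0\to Z_2$ along $B'\to Z_2$. Since $V_2\to Z_2$ factors through $B'$, the square from $V_0\to V_2$ to $Z_0\to Z_2$ factors through $A'\to B'$. Putting $S'\defeq V_1\sqcup^{V_0}A'$, we obtain a refinement
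\[
V'\defeq(S'\leftarrow A'\to B')
\]
of $V$. Now let $T''\defeq(\colim V')\sqcup^{T'}T$. The maps $S'\to\colim V'\to T''$ are cobase changes of $A'\to B'$ and of $T'\to T$, so their composite is in $\WW$. We have factored $S\to G_m$ through $S'$, and the two composites $S\to S'\to T''$ and $S\to T\to T''$ agree over $G_{m+1}$. This is a factorization of the given square through $S'\to T''$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $B$ be a sequence of $\KK$-types such that $B_m\to B_{m+1}$ is in $\WW$ for all $m\ge l$. Then every map $B\to G$ merely factors through a $\WW$-sequence.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. For $l>0$, use Lemma~\ref{lem:square} to factor the square from $B_{l-1}\to B_l$ to $g_{l-1}$ through a map $S\to T$ in $\WW$. Then $B\to G$ factors through
\[
B_0\to\cdots\to B_{l-2}\to S\to T\to T\sqcup^{B_l}B_{l+1}\to T\sqcup^{B_l}B_{l+2}\to\cdots.
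\]
The maps after $T$ are cobase changes of maps in $\WW$. So all transition maps from position $l-1$ on are in $\WW$, and the induction hypothesis applies.
\end{proof}

\begin{prp}\label{prp:sequence}
The sequence $G$ is approximable by $\WW$-sequences.
\end{prp}

\begin{proof}
Let $B\to G$ be an approximation, and let $s$ be a sphere in a fiber of $B_\infty\to G_\infty$. The base point merely comes from a finite stage, and then the fiber is a sequential colimit of fibers of the maps $B_m\to G_m$. As spheres are compact, $s$ merely comes from a sphere in a fiber of some $B_l\to G_l$.

Cone off this sphere in $B_l$, and cone off its image in each $B_m$ with $m>l$. This factors $B\to G$ through a sequence $B'$ of $\KK$-types, and $s$ is null in the fiber of $B'_\infty\to G_\infty$. For $m\ge l$, the map $B'_m\to B'_{m+1}$ is a cobase change of $B_m\to B_{m+1}$. By Lemma~\ref{lem:tail}, $B'\to G$ merely factors through a $\WW$-sequence, which is the required refinement.
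\end{proof}

\subsection{The localization theorem}

\begin{lem}\label{lem:extension}
Let $u:B\to G$ be a map from a $\WW$-sequence, and let $B_\infty\to M$ be in $\WW$. Then $u_\infty:B_\infty\to G_\infty$ extends to $M$.
\end{lem}

\begin{proof}
Write $\iota_m:B_m\to M$ for the composite through $B_\infty$. The map $B_0\to B_\infty$ is the sequential colimit of the maps $B_0\to B_m$, so it is in $\WW$, and hence so is $\iota_0$. The map
\[
q_m\defeq(\mathsf{id},\iota_{m+1}):M\sqcup^{B_m}B_{m+1}\to M
\]
is in $\WW$ too, because it is a retraction of a cobase change of $B_m\to B_{m+1}$.

We construct maps $v_m:M\to G_{m+1}$ and homotopies $H_m:v_m\iota_m\sim g_mu_m$ by recursion. For $m=0$, apply \eqref{eq:extend} to $\iota_0$ and $u_0$. Given $v_m$ and $H_m$, the maps $v_m$ and $u_{m+1}$ agree on $B_m$, by $H_m$ and the naturality of $u$. They define $t:M\sqcup^{B_m}B_{m+1}\to G_{m+1}$, and \eqref{eq:extend} provides $v_{m+1}$ with a homotopy $v_{m+1}q_m\sim g_{m+1}t$.

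This homotopy out of a pushout has three parts: a homotopy $v_{m+1}\sim g_{m+1}v_m$, the homotopy $H_{m+1}$, and a coherence over $B_m$ that relates these two to $H_m$. The first parts make $v$ a map from the constant sequence at $M$ to the shifted sequence $(G_{m+1})_m$. The others identify $v\iota$ with $gu$ as maps of sequences. Since $g$ induces an equivalence on colimits, $v$ induces the required extension.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\UU$ has inductive definitions. Let $\KK$ be a regular subuniverse of $\UU$, and let $F$ be a family of maps between $\KK$-types, indexed by any small type.
\begin{enumerate}
\item For every integer $n\ge-1$, the subuniverse of $F$-local $n$-types in $\UU$ is reflective.
\item If dependent choice and Whitehead's principle hold, then the subuniverse of all $F$-local types in $\UU$ is reflective.
\end{enumerate}
\end{thm}

\begin{proof}
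Part (ii) is the case $n=\infty$, so we treat both parts together. We show that $X\to Y\defeq\|G_\infty\|_n$ is the localization of $X$.

Let $Y'$ be an $F$-local $n$-type. By Lemma~\ref{lem:W}(v), each map $(G_{m+1}\to Y')\to(G_m\to Y')$ is a base change of a product of equivalences. Hence
\[
(Y\to Y')\simeq(G_\infty\to Y')\simeq(X\to Y').
\]
It remains to prove that $Y$ is $F$-local.

We first show that $Y^w:Y^{A'}\to Y^A$ is surjective for every $w:A\to A'$ in $\WW$. Let $f:A\to Y$, and write $\tau:G_\infty\to Y$ for the truncation map, which is $n$-connected. By Proposition~\ref{prp:sequence} we may apply Proposition~\ref{prp:lift} to the empty approximation of $G$, with $P=\emptyt$ and $Q=A$. We merely obtain a map $u:B\to G$ from a $\WW$-sequence, an $n$-connected map $p:A''\to A$ of $\KK$-types, and a map $b:A''\to B_\infty$ with $\tau u_\infty b\sim fp$. Form the pushout
\[
\begin{tikzcd}
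A'' \arrow[r,"wp"] \arrow[d,swap,"b"] & A' \arrow[d,"j"] \\
B_\infty \arrow[r] & M.
\end{tikzcd}
\]
The bottom map is in $\WW$, so Lemma~\ref{lem:extension} extends $u_\infty$ to $v:M\to G_\infty$. Then $h\defeq\tau vj$ satisfies $hwp\sim fp$. Since $p$ is $n$-connected and $Y$ is an $n$-type, we get $hw\sim f$.

The diagonal of $Y^w$ is precomposition with the codiagonal of $w$, which is again in $\WW$. So all iterated diagonals of $Y^w$ are surjective, and $Y^w$ is $k$-connected for every $k$. For finite $n$ it is a map between $n$-types, and therefore an equivalence. For $n=\infty$ it is an equivalence by Whitehead's principle. In particular $Y$ is local for each $F_i$.
\end{proof}

\section{Existence of regular subuniverses}\label{sec:existence}

We give two sources of regular subuniverses: smaller universes, and bounds on cardinality. The second allows us to localize without passing to a larger universe.

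\subsection{Universes with collection}

\begin{cor}\label{cor:universe}
Suppose that $\UU$ has inductive definitions, and let $\VV:\UU$ be a universe contained in $\UU$ that satisfies collection, in the sense of Definition~\ref{defn:regular}(iii). For every small family $F$ of maps between types in $\VV$, and every finite $n$, the $F$-local $n$-types in $\UU$ are reflective. Under dependent choice and Whitehead's principle, so are all $F$-local types in $\UU$.
\end{cor}

\begin{proof}
Let $\KK$ consist of the types that are equivalent to a type in $\VV$. By univalence the type of $\KK$-types is equivalent to $\VV$, so $\KK$ is regular, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
Collection is much weaker than choice. It holds for sufficiently large universes in any Grothendieck $\infty$-topos. For a large inaccessible $\lambda$, a $\lambda$-compact object is covered by fewer than $\lambda$ generators, and each of these has a cover by fewer than $\lambda$ generators that lifts through a given effective epimorphism. Swan \cite{Swan19} has shown, on the other hand, that forms of collection can fail in cubical sets.
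\end{rmk}

\subsection{Bounded types}

\begin{defn}
Let $K$ be a small set. A type $A$ is \define{covered} if there merely is a surjection $K\to\unit+A$. It is \define{$0$-bounded} if it is covered, and \define{$(k+1)$-bounded} if it is covered and its identity types are $k$-bounded. It is \define{bounded} by $K$ if it is $k$-bounded for all $k$.
\end{defn}

\begin{prp}\label{prp:bounded}
Assume dependent choice and Whitehead's principle. Let $K$ be a projective set with decidable equality, such that $\N$ and $K\times K$ are covered. Then the types bounded by $K$ form a regular subuniverse.
\end{prp}

\begin{proof}
Covered types are closed under surjective images. They are also closed under $\Sigma$: by projectivity we may choose a cover of the fiber over each point hit by a cover of the base, and $K\times K$ is covered. So they are closed under pushouts and sequential colimits. Covered sets with decidable equality are bounded. This includes $\emptyt$, $\unit$, $\N$ and the decidable subsets of $K$.

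By induction on $k$, the $k$-bounded types are closed under $\Sigma$ and sequential colimits, since the identity types of these are merely of the same form. Consequently a pullback of $k$-bounded types over a $(k+1)$-bounded type is $k$-bounded.

Next we show by induction on $k$ that $k$-bounded types are closed under pushouts. Let $Z$ be a span of $(k+1)$-bounded types. Any point of $\colim Z$ merely comes from $Z_1$ or $Z_2$, say from $z:Z_1$. Form the zigzag of the map $(\unit\leftarrow\emptyt\to\emptyt)\to Z$ determined by $z$. Its terms are built from pullbacks over $Z_1$ and $Z_2$ and from pushouts, so they are $k$-bounded, and so is each $T^\infty_i$. By Proposition~\ref{prp:zigzag}, the type of paths in $\colim Z$ between $z$ and a point $z':Z_i$ is the fiber of $T^\infty_i\to Z_i$ at $z'$, which is $k$-bounded. This proves Definition~\ref{defn:regular}(ii).

A bounded type merely admits a surjection from a decidable subset of $K$. Such a subset is bounded and projective, so collection holds.

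For smallness, we define small types $\mathsf{Cx}_m$ with realization maps $|{-}|:\mathsf{Cx}_m\to\UU$. Let $\mathsf{Cx}_0\defeq\unit$, with realization $\emptyt$. An element of $\mathsf{Cx}_{m+1}$ consists of $c:\mathsf{Cx}_m$, a decidable subset $N$ of $K$, and a map $N\times\sphere{m-1}\to|c|$. Its realization is $|c|\sqcup^{N\times\sphere{m-1}}N$. The limit $\mathsf{Cx}$ of this tower is small, and taking sequential colimits gives a map $\mathsf{Cx}\to\UU$ with bounded values.

Conversely, let $A$ be bounded, and suppose given $c:\mathsf{Cx}_m$ and an $(m-2)$-connected map $|c|\to A$. The type of $(m-1)$-spheres in its fibers is bounded, so it merely admits a surjection from a decidable subset of $K$. Lemma~\ref{lem:cells} then extends the map to an $(m-1)$-connected map from the realization of an element of $\mathsf{Cx}_{m+1}$ above $c$. By dependent choice and Whitehead's principle, $A$ is merely equivalent to the realization of an element of $\mathsf{Cx}$. So the type of bounded types is the image of $\mathsf{Cx}\to\UU$, which is small.
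\end{proof}

\begin{cor}
Assume inductive definitions, dependent choice and Whitehead's principle. Then the $F$-local types are reflective for every small family $F$ of maps between types bounded by $\N$. These types include all sequential colimits of finite cell complexes.
\end{cor}

\begin{proof}
Dependent choice implies that $\N$ is projective. Apply Proposition~\ref{prp:bounded} and Theorem~\ref{thm:main}.
\end{proof}

\begin{thm}\label{thm:all}
Assume the axiom of choice and Whitehead's principle. For every family $F:\prod_{i:I}P_i\to Q_i$ in $\UU$, the subuniverse of $F$-local types in $\UU$ is reflective.
\end{thm}

\begin{proof}
Choice implies excluded middle \cite[\S10.1]{hottbook}, and hence propositional resizing. It also implies dependent choice: cover the type of states by a set, and choose a successor function on that set. Since reflectivity is a proposition, it suffices to show that there merely is a set $K$ as in Proposition~\ref{prp:bounded} that bounds
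\[
A\defeq I+\sum_{i:I}P_i+\sum_{i:I}Q_i.
\]
Indeed, $K$ then bounds the three summands, and hence the fibers $P_i$ and $Q_i$.

Choose a surjection $e:S\to A$ from a set, and let $K$ be the set of finite lists in
\[
\N+S+\sum_{s:S}\sum_{j\ge1}\pi_j(A,e(s)).
\]
It is projective and has decidable equality. The set $K\times K$ is covered, because a pair of lists can be recovered from their concatenation prefixed by the length of the first. By excluded middle, $\N$, $S$ and each $\pi_j(A,e(s))$ are covered. Since $K$ is projective, each $\Omega^j(A,e(s))$ is covered as well, and so is $A$. Every iterated identity type of $A$ is either empty or merely equivalent to some $\Omega^j(A,e(s))$. Thus $A$ is bounded by $K$.
\end{proof}

In particular, nullification at any small family of types is a modality under these hypotheses, since the null types are closed under $\Sigma$ \cite[\S5.7]{Rijke}.

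\section{A universe without nullification}\label{sec:model}

In this section we show that Theorem~\ref{thm:all} needs some hypothesis beyond those of \cite{Rijke}. We argue externally, in ZFC with infinitely many inaccessible cardinals.

By Shulman's theorem \cite{Shulman}, a presheaf $\infty$-topos interprets Martin-L\"of type theory with pushouts and with univalent universes $\VV_0:\VV_1:\cdots$. These classify the families with $\lambda_i$-small fibers, for any sequence of sufficiently large inaccessibles $\lambda_i$. They are closed under pushouts up to equivalence, which suffices because pushouts are specified by their universal property. We will cut out a subuniverse of $\VV_0$ that is closed under the type formers, but is unable to detect a certain gap in a linear order.

\subsection{Tame presheaves}

Let $\kappa<\lambda_0$ be inaccessible. Let $\Lambda$ be the linear order consisting of the ordinals $\alpha<\kappa$, followed by a reversed copy of them:
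\[
0<1<\cdots<\alpha<\cdots\quad\cdots<\alpha^\ast<\cdots<1^\ast<0^\ast.
\]
We order $C\defeq\N\times\Lambda$ by
\[
(m,x)\le(l,y)\quad\text{if}\quad(m=l\text{ and }x\le y)\ \text{ or }\ (m>l\text{ and }x<y),
\]
and work in presheaves of spaces on $C$. We call $m$ the column of $(m,x)$, and write $\dn c$ for the set of elements $\le c$.

For $\alpha<\kappa$, the \define{$\alpha$-zone} of column $m$ is the set of $(m,x)$ with $\alpha\le x\le(\alpha+m)^\ast$. Let $r_\alpha:C\to C$ send each $\alpha$-zone to its greatest element and fix all other points. Its image $C_\alpha$ has fewer than $\kappa$ elements. The zones shrink as $\alpha$ grows, and each $c$ lies in $C_\alpha$ for all large $\alpha$. For $e\in C_\alpha$ we have
\begin{equation}\label{eq:reflect}
c\le e\iff r_\alpha c\le e.
\end{equation}
Indeed, if $c$ is in the zone of column $m$ and $c\le e=(l,y)$, then $l\le m$ and $y\ge(\alpha+l)^\ast$, so $r_\alpha c\le e$. The converse holds because $c\le r_\alpha c$. In particular $r_\alpha$ is monotone.

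\begin{defn}
A presheaf $X$ on $\dn c$ is \define{$\alpha$-constant} if $X(d')\to X(d)$ is an equivalence whenever $d\le d'\le c$ with $d$ and $d'$ in the same $\alpha$-zone. It is \define{tame} if its values are $\kappa$-small and it is $\alpha$-constant for some $\alpha<\kappa$.
\end{defn}

Tame presheaves are closed under restriction, finite limits and finite colimits. If $c\in C_\alpha$ and $X$ is $\alpha$-constant, then $r_\alpha$ maps $\dn c$ to itself and $X\simeq X\circ r_\alpha$.

\begin{lem}\label{lem:exp}
If $X$ and $Y$ are tame presheaves on $\dn c$, then so is $Y^X$.
\end{lem}

\begin{proof}
We use the following criterion for a monotone map $q:D\to D'$. If the poset
\[
D(e,e')\defeq\{z\in D\mid e\le qz\le e'\}
\]
is weakly contractible for all $e\le e'$ in $D'$, then $q^\ast$ is fully faithful on presheaves. Indeed, $q_!q^\ast$ sends the presheaf represented by $e'$ to the presheaf whose value at $e$ is the classifying space of $D(e,e')$. So the counit is an equivalence on representables, and hence everywhere.

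We have $Y^X(d)=\Map_{\dn d}(X,Y)$. Given $d\le c$, choose $\beta$ so large that $d\in C_\beta$ and $X$ and $Y$ are $\beta$-constant. The criterion applies to $r_\beta:\dn d\to C_\beta\cap\dn d$, since by \eqref{eq:reflect} each $D(e,e')$ has greatest element $e'$. So $Y^X(d)$ is a mapping space of presheaves with $\kappa$-small values on a $\kappa$-small poset, and it is $\kappa$-small.

Now fix $\alpha$ such that $c\in C_\alpha$ and $X$ and $Y$ are $\alpha$-constant. We show that $Y^X$ is $(\alpha+\omega)$-constant. Let $d\le c$ be in the $(\alpha+\omega)$-zone of column $l$. Then $r_\alpha$ maps $\dn d$ onto
\[
D_l\defeq\{(m,x)\mid m\ge l,\ x<\alpha\}\cup\{(m,(\alpha+m)^\ast)\mid m\ge l\}\subseteq\dn c,
\]
which depends only on $l$. We verify the criterion for $r_\alpha:\dn d\to D_l$.

If $e=(m,x)$ with $x<\alpha$, then $e$ is the least element of $D(e,e')$. If $e=(m,(\alpha+m)^\ast)$, then $D(e,e')$ contains $(m,\alpha)$, and all its elements have the form $(m',x)$ with $m'\le m$ and $x\ge\alpha$. Let $t$ send $(m',x)$ to $(m',x+1)$ when $\alpha\le x<\alpha+\omega$, and fix the other points. This is a monotone map from $D(e,e')$ to itself, and $z\le tz\ge(m,\alpha)$ for all $z$. So $D(e,e')$ is weakly contractible in both cases.

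It follows that $r_\alpha^\ast:\Map_{D_l}(X,Y)\to\Map_{\dn d}(X,Y)$ is an equivalence. These equivalences commute with restriction in $d$, which proves the claim.
\end{proof}

\begin{prp}\label{prp:tame}
The tame presheaves form a subuniverse $\UU$ of $\VV_0$ that contains $\emptyt$, $\unit$ and $\N$, and is closed under $\Sigma$, $\Pi$, identity types and pushouts.
\end{prp}

\begin{proof}
The points of $\VV_0(c)$ are presheaves on $\dn c$. Tameness is invariant under equivalence and restriction, so it defines a subobject $\UU$, and closure properties can be checked at each $c$. Constant presheaves, identity types and pushouts are immediate.

For $\Sigma$ and $\Pi$, consider a map $B\to A$ of presheaves on $\dn c$. Assume that $A$ is tame, and that the fiber $B_a$ is tame on $\dn d$ for each $d\le c$ and $a\in A(d)$. The values of $B$ are $\kappa$-small. Choose $\alpha$ such that $c\in C_\alpha$ and $A$ is $\alpha$-constant. There are fewer than $\kappa$ pairs of an element $d\in C_\alpha\cap\dn c$ and a component $a$ of $A(d)$. So there is a $\beta$ with $\alpha\le\beta<\kappa$ for which all the corresponding $B_a$ are $\beta$-constant.

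Let $z\le z'\le c$ lie in one $\beta$-zone, and put $d=r_\alpha z=r_\alpha z'$. Then $A(d)\simeq A(z')\simeq A(z)$, and on the fibers over $a\in A(d)$ the map $B(z')\to B(z)$ is the equivalence $B_a(z')\to B_a(z)$. Thus $B$, which interprets the $\Sigma$-type, is tame. The $\Pi$-type is the fiber of $B^A\to A^A$ at the identity, so it is tame by Lemma~\ref{lem:exp}.
\end{proof}

\subsection{The independence theorem}

\begin{thm}\label{thm:independence}
There is a model of type theory with univalent universes closed under pushouts, with a decreasing sequence of propositions $P_k$ in its first universe $\UU$, in which $\emptyt$ has no localization into the subuniverse of $\UU$ of types that are $P_k$-null for all $k$. The same holds for the null $n$-types, for every $n\ge-1$. In particular, the compactness hypothesis in the localization theorem of \cite{Rijke} cannot be omitted in the type theory used there.
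\end{thm}

\begin{proof}
Take the universes $\UU:\VV_1:\VV_2:\cdots$, with $\UU$ as in Proposition~\ref{prp:tame}. Let $P_k$ be the down-set $\{(m,x)\mid m\ge k\}$, regarded as a subterminal presheaf. It is constant along columns, so the $P_k$ form a family $\N\to\UU$. Suppose that $\emptyt$ has a localization $Y:\UU$. Then $Y$ is null, and it admits a map to every null proposition in $\UU$.

For $\beta<\kappa$ and any $l$, nullity at $P_{l+1}$ gives
\[
Y(l,\beta)\simeq Y^{P_{l+1}}(l,\beta)\simeq\lim_{m>l,\ x<\beta}Y(m,x).
\]
By induction on $\beta$, every $Y(l,\beta)$ is contractible. The restriction of $Y$ to $\dn(0,0^\ast)$ is $\alpha$-constant for some $\alpha<\kappa$. Therefore $Y(0,\alpha^\ast)\simeq Y(0,\alpha)$ is contractible too.

Choose a limit ordinal $\gamma$ with $\alpha<\gamma<\kappa$, and let $Z$ be the down-set $\{(m,x)\mid x\le\gamma^\ast\}$. It is $\gamma$-constant, so it is a proposition in $\UU$. A point outside $Z$ has the form $d=(l,\delta^\ast)$ with $\delta<\gamma$. For each $k$, the point
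\[
\big(\max(k,l+1),(\delta+1)^\ast\big)\le d
\]
lies in $P_k$ and not in $Z$, so $d$ is not in $Z^{P_k}$. Hence $Z^{P_k}=Z$, and $Z$ is null. But $Z(0,\alpha^\ast)$ is empty, so there is no map $Y\to Z$, a contradiction. Since $Z$ is a proposition, the argument applies equally to the null $n$-types.
\end{proof}

\end{document}
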